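\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Exact simulation of Bessel hitting times at a uniformly bounded cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deaconu and Herrmann approximate the hitting time of a level by a Bessel process of dimension $\delta\ge1$ with a random walk stopped in an $\varepsilon$-neighbourhood of the level. Their walk takes at most $C_\delta|\log\varepsilon|$ steps on average. We construct a walk that ends on the level itself and returns exactly the law of the hitting time. It covers every real dimension, every starting point and every level, above or below the starting point. The total number of elementary operations has a bounded mean and an exponential tail, with constants that depend on none of these parameters. The steps are built from the additivity of squared Bessel processes and from explicit subsolutions of the forward equation.
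\end{abstract}

\section{Introduction}

This paper deals with the simulation of the first time $\tau_L$ at which a Bessel process of dimension $\delta$, started from $x$, reaches a level $L$. Such times appear in barrier problems in finance and in threshold models of neurons. For integer $\delta$ they are the hitting times of spheres by Brownian motion.

Deaconu and Herrmann introduced the walk on moving spheres for integer dimensions \cite{DH13} and extended it to all $\delta\ge1$ in \cite{DH17}. Their main theorem concerns a level above the starting point. The walk stops in an $\varepsilon$-neighbourhood of $L$ after at most $C_\delta|\log\varepsilon|$ steps on average, and its output converges in law to $\tau_L$ as $\varepsilon\to0$. In their experiments the number of steps grows with $\lfloor\delta\rfloor$, and becomes very large when the fractional part of $\delta$ is small. Later approximations include an $\varepsilon$-strong scheme for the paths \cite{DH21} and, for $x=0$ and fixed $\delta$, sums of $N$ gamma variables with a Kolmogorov error geometric in $N$ \cite{Clark}.

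Exact methods are known in particular cases. For $x=0$ and $\delta\in\{1,3\}$ they rest on theta series \cite{BJ,Dev09}. Herrmann and Zucca \cite{HZ1,HZ2} adapted the rejection method of Beskos and Roberts \cite{BR} to passage and exit times of diffusions with a regular drift. Their algorithms apply to some Bessel problems in which the origin cannot be approached, such as downward passages with $\delta\le1$, and their cost bounds grow with the drift and with the distance to the level. Jenkins \cite{Jen} handles a singular boundary for paths on a fixed time interval. There are also general procedures for a fixed law given by its characteristic function \cite[Chapter XIV]{Dev86}. We know of no earlier exact method for $\tau_L$ with a cost bounded over the parameters.

Our main result, Theorem \ref{thm:main}, gives such a method on the whole parameter range. For all $\delta\in\mathbb R$ and $x,L\ge0$, the output has exactly the law of $\tau_L$, and the number $\mathcal N$ of elementary operations satisfies
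\[
\PP(\mathcal N>n)\le Ce^{-cn},
\]
where $C$ and $c$ are absolute constants. The walk uses two kinds of moves. The first kind takes it, with probability bounded below, from any point to within a distance of order $(1+|\delta|)^{-1/2}L$ of the level. At that distance the process is comparable to a Brownian motion with constant drift, and the second kind of move hits the level with probability bounded below. One of our moves is the step of \cite{DH17} with another splitting of the dimension.

Sections 2, 3 and 4 collect the facts on Bessel processes that we use. Section 5 fixes the cost model and shows how a subsolution defines a move. Section 6 contains the algorithm, the theorem and its proof. Section 7 comments on the cost.

\section{Bessel processes and their hitting times}

For $\delta\in\mathbb R$, the Bessel process $X$ of dimension $\delta$ started from $x\ge0$ is the square root of the solution of
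\[
\dint Y_t=\delta\,\dint t+2\sqrt{Y_t}\,\dint B_t,\qquad Y_0=x^2 .
\]
It is reflected at $0$ if $0<\delta<2$, and we stop it at $0$ if $\delta\le0$. Its law is $\PP^\delta_x$ and its generator is $\mathcal Lf=\frac12f''+\frac{\delta-1}{2y}f'$. We set
\[
\tau_L=\inf\{t\ge0:X_t=L\}\in[0,\infty],\qquad \tau=\tau_1 .
\]
The classical facts used in Sections 2--4 can be found in \cite[Chapter XI]{RY} and \cite{GY}. We write $G_a$ for a gamma variable of shape $a$ and scale $1$, with $G_0=0$.

If $x>0$, then $\tau_0=\infty$ for $\delta\ge2$, and $\tau_0$ has the law of $x^2/(2G_{1-\delta/2})$ for $\delta<2$. If $L>0$, then $\tau_L$ under $\PP^\delta_x$ has the law of $L^2\tau$ under $\PP^\delta_{x/L}$. So we may take $L=1$.

For $\nu>-1$ put
\[
S_\nu(z)=\sum_{j\ge0}\frac{(z^2/4)^j}{j!\,(\nu+1)\cdots(\nu+j)},\qquad
R_\nu=\frac{S_\nu'}{S_\nu}=\frac{I_{\nu+1}}{I_\nu}.
\]
The transition density in dimension $2\nu+2$ is
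\begin{equation}\label{eq:p}
p^\nu_t(x,y)=\frac{y^{2\nu+1}}{t\,(2t)^{\nu}\,\Gamma(\nu+1)}\,e^{-\frac{x^2+y^2}{2t}}\,S_\nu\Big(\frac{xy}t\Big).
\end{equation}

\begin{lemma}\label{lem:R}
Let $z\ge0$. For $\nu>-1$ we have $0\le zR_\nu(z)\le z+2$. For $0\le\nu\le1$ we have $z/(4+z)\le R_\nu(z)\le z/2$.
\end{lemma}
\begin{proof}
Let $\xi$ be a random integer with weights proportional to the terms of $S_\nu(z)$. Then $m:=zR_\nu(z)=2\EE[\xi]$ and $4\EE[\xi(\xi+\nu)]=z^2$. Jensen's inequality gives $m^2+2\nu m\le z^2$. This proves the first claim, and also $R_\nu\le1$ for $\nu\ge0$. The second claim now follows from the recurrence $R_\nu=z/(2\nu+2+zR_{\nu+1})$.
\end{proof}

\section{Absolute continuity}

For $\mu\ge0$ and $x>0$,
\begin{equation}\label{eq:ac}
\PP_x^{2-2\mu}\big|_{\mathcal F_t\cap\{t<\tau_0\}}=(x/X_t)^{2\mu}\,\PP_x^{2+2\mu}\big|_{\mathcal F_t}.
\end{equation}
By optional stopping, the following holds on $[0,\infty)$:
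\begin{equation}\label{eq:dual}
\PP^\delta_x(\tau\in\dint t)=x^{2-\delta}\,\PP_x^{4-\delta}(\tau\in\dint t)
\quad\text{if }(\delta>2,\ x\ge1)\text{ or }(\delta\le0,\ x\le1).
\end{equation}
Two cases therefore remain, each with its state space $J$:
\[
\text{(U)}\quad\delta>0,\ x\in J=[0,1];\qquad\qquad
\text{(D)}\quad\delta=2-2\mu\le2,\ x\in J=[1,\infty).
\]
In both, $\tau$ is a.s.\ finite. For $\lambda>0$ the function $\Phi_\lambda(y)=\EE^\delta_y[e^{-\lambda\tau}]$ satisfies $\mathcal L\Phi_\lambda=\lambda\Phi_\lambda$ on $J$ and $\Phi_\lambda(1)=1$. It is proportional to $S_{\delta/2-1}(y\sqrt{2\lambda})$ in case (U), and to $y^\mu K_\mu(y\sqrt{2\lambda})$ in case (D).

By \eqref{eq:ac}, the process of dimension $2-2\mu$ killed at $0$ has the transition density
\begin{equation}\label{eq:ptilde}
\tilde p_t(x,y)=\Big(\frac xy\Big)^{2\mu}p_t^\mu(x,y)
=\Big(\frac{x^2}{2t}\Big)^{\mu}\frac{y}{t\,\Gamma(1+\mu)}\,e^{-\frac{x^2+y^2}{2t}}S_\mu\Big(\frac{xy}t\Big).
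\end{equation}
This sub-probability density is easy to draw from. Draw $G_\mu$, and declare a failure if $2tG_\mu\ge x^2$. Otherwise return the norm of a planar Gaussian vector with mean $(\sqrt{x^2-2tG_\mu},0)$ and covariance $t\,\mathrm{Id}$. Indeed, with $l=x^2/(2t)$, the squared norm is then a mixture of the laws of $2tG_{j+1}$ with weights
\[
\EE\Big[e^{-(l-G_\mu)}\frac{(l-G_\mu)^j}{j!}\,;\,G_\mu<l\Big]=\frac{e^{-l}\,l^{j+\mu}}{\Gamma(j+\mu+1)},
\]
and summing over $j\ge0$ gives \eqref{eq:ptilde}.

\section{Additivity and explicit boundaries}

Let $B$ be a Brownian motion and $Z$ an independent Bessel process of dimension $n>0$, both started from $0$. By the additivity property of Shiga and Watanabe \cite{SW}, the process $((x+B_t)^2+Z_t^2)^{1/2}$ is a Bessel process of dimension $n+1$ started from $x$. By L\'evy's theorem this is true in the filtration of the pair $(B,Z)$. We shall stop the components on the following boundaries.

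\begin{proposition}\label{prop:bdry}
\begin{enumerate}
\item[(a)] Let $\psi(s)=s\log(e/s)$ and $\sigma=\inf\{s>0:Z_s^2\ge n\psi(s)\}$. Then $\sigma$ has the law of $\exp(1-2G_{n/2+1}/n)$, and
\[
\PP(\sigma>s\mid Z_s=z)=\big(1-e^{(z^2-n\psi(s))/(2s)}\big)_+ .
\]
\item[(b)] Let $n>2$, $b>0$ and $\sigma=\inf\{s>0:Z_s\le bs\}$. Then $\sigma$ has the law of $2G_{n/2-1}/b^2$, and
\[
\PP(\sigma>s\mid Z_s=z)=\big(1-(bs/z)^{n-2}\big)_+ .
\]
\item[(c)] Let $a>0$, $b\ne0$ and $\sigma=\inf\{s>0:B_s\le-a-bs\}$. Then $\PP(\sigma<\infty)=\min(1,e^{-2ab})$. Given $\sigma<\infty$, the law of $\sigma$ is inverse Gaussian with mean $a/|b|$ and shape $a^2$. Moreover
\[
\PP(\sigma>s\mid B_s=z)=\big(1-e^{-2a(z+a+bs)/s}\big)_+ .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is Proposition 5.1 in the arXiv version of \cite{DH17}, for a boundary of lifetime $e$. Part (c) is classical. For (b), $\hat Z_u=uZ_{1/u}$ is again a Bessel process of dimension $n$ started from $0$, and $1/\sigma$ is its last passage time at $b$. This time has the law of $b^2/(2G_{n/2-1})$ \cite{Get,GY}. Given $Z_s=z$, the event $\{\sigma>s\}$ says that $\hat Z$, restarted from $z/s$ at time $1/s$, stays above $b$ for ever.
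\end{proof}

\section{Notations and preliminary results}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. The symbols $O(\cdot)$ and $\asymp$ also refer to absolute constants. We write $\Delta_y$ for the unit mass at $y$.

\subsection*{The cost of a simulation}

We use the real-number model of \cite{Dev86}. An \emph{elementary operation} is an arithmetic operation, a comparison, an evaluation of $\exp$ or $\log$, or the draw of a uniform variable. No other function is available at unit cost. A procedure depending on parameters is called \emph{fast} if the probability that it uses more than $n$ operations is at most $Ce^{-cn}$, for all values of the parameters.

Suppose that each round of a loop is fast conditionally on the past, and that the number $N$ of rounds satisfies $\PP(N>n)\le Ce^{-cn}$. Then the loop is fast. Indeed, the exponential Markov inequality gives $\PP(\text{cost}>Kn)\le\PP(N>n)+C^ne^{-cKn}$, and we take $K$ large.

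Gaussian, inverse Gaussian and gamma variables have fast generators. They are obtained by explicit transformations, or by rejection with an acceptance probability bounded below uniformly in the shape \cite[Chapters IV, V and IX]{Dev86}.

We use rejection in the following form. Let $Q$ be a probability with $Q\le\bar Q=\sum_iw_iQ_i$, where the $Q_i$ are a bounded number of sub-probabilities with fast generators. Choose $i$ with probability proportional to $w_i$, draw from $Q_i$, and accept with probability $\dint Q/\dint\bar Q$. A failed draw counts as a rejection. Each round succeeds with probability $1/\sum_iw_i$, and the accepted point has law $Q$. The procedure is thus fast if $\sum_iw_i\le C$ and the acceptance test is fast. For two of our tests we need the series method of \cite[Chapter IV]{Dev86}.

\begin{lemma}\label{lem:series}
Let $\nu>-1$ and $a\in[1,2]$. Consider an acceptance probability of the form
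\[
\frac{e_0+e_1S_\nu(z)+e_2S'_\nu(z)}{e_3S_\nu(z)+e_4\Gamma(a)},
\]
where $z\ge0$ and the $e_i$ are known, $e_3,e_4\ge0$, and the sum of the absolute values of the three terms in the numerator is at most $C$ times the denominator. The test can be carried out exactly in $O(1+z+\xi)$ operations, where $\PP(\xi>n)\le Ce^{-cn}$.
\end{lemma}
\begin{proof}
Beyond the index $1+z$, each term of $S_\nu(z)$ is at most a quarter of the previous one. The same holds for $S'_\nu=zS_{\nu+1}/(2\nu+2)$. Also, for $N\ge1$,
\[
0\le\Gamma(a)-N^ae^{-N}\sum_{j\ge0}\frac{N^j}{a(a+1)\cdots(a+j)}=\int_N^\infty t^{a-1}e^{-t}\dint t\le(N+1)e^{-N}.
\]
So $S_\nu(z)$, $S_\nu'(z)$ and $\Gamma(a)$ can be enclosed with relative error $2^{-n}$ in $O(1+z+n)$ operations. This encloses the acceptance probability in an interval of length $O(2^{-n})$. Draw one uniform variable and double $n$ until that variable lies outside the interval, keeping the partial sums of $S_\nu$ and $S'_\nu$. Let $\xi$ be the last value of $n$.
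\end{proof}

\begin{lemma}\label{lem:race}
Let $V^1,V^2$ be independent processes. Let $\sigma_i$ be a hitting time for $V^i$ of one of the types in Proposition \ref{prop:bdry}, and assume that $\sigma=\sigma_1\wedge\sigma_2$ is a.s.\ finite. Then $(\sigma,V^1_\sigma,V^2_\sigma)$ has a fast generator.
\end{lemma}
\begin{proof}
Choose $i\in\{1,2\}$ uniformly and let $j$ be the other index. Draw $s$ from the law of $\sigma_i$, and reject if $s=\infty$. Put $V^i$ on its boundary at time $s$. Draw $z$ from the unconditioned law of $V^j_s$, which takes one Gaussian or gamma variable, and accept with probability $\PP(\sigma_j>s\mid V^j_s=z)$. The measure of the outcomes accepted with index $i$ is one half of the required law restricted to $\{\sigma_i<\sigma_j\}$. Ties have probability zero. So each round succeeds with probability $1/2$ and the output has the required law.
\end{proof}

\subsection*{Admissible moves}

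In case (U) or (D), an \emph{admissible move from $x$} is a positive measure $Q$ on $[0,\infty)\times J$ such that
\begin{equation}\label{eq:adm}
\int e^{-\lambda t}\Phi_\lambda(y)\,Q(\dint t,\dint y)=\Phi_\lambda(x)\qquad\text{for all }\lambda>0 .
\end{equation}
Letting $\lambda\downarrow0$ shows that $Q$ is a probability. By optional stopping, the law of $(\theta,X_\theta)$ is admissible for any stopping time $\theta\le\tau$ of a filtration in which $X$ is a Bessel process.

The method of images \cite{Dan,Ler} produces such laws from solutions of the forward equation. Subsolutions give more freedom. They correspond to randomized stopping times, an idea which goes back to Rost \cite{Rost}. We only need the following elementary version.

\begin{proposition}\label{prop:sub}
Let $u(t,y)=y^{\delta-1}v(t,y)\ge0$ for $t>0$, $y\in J$. Assume that:
\begin{enumerate}
\item[(i)] $v$ is piecewise smooth, and $v$ and $\partial_yv$ are continuous, except for a possible jump at one time $t_1$, where $u(t_1-,\cdot)\ge u(t_1+,\cdot)$;
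\item[(ii)] $v(t,1)=0$, and, locally uniformly in $t$, $\partial_yv=O(y)$ at $0$ in case (U), while $v$ and its derivatives have Gaussian decay at infinity in case (D);
\item[(iii)] the measures $u(t,y)\dint y$ have bounded mass and converge weakly to $\Delta_x$ as $t\to0$;
\item[(iv)] $k:=y^{\delta-1}(\mathcal Lv-\partial_tv)\ge0$ almost everywhere.
\end{enumerate}
Then the following measure is an admissible move from $x$:
\[
Q_u=k\,\dint t\,\dint y+\tfrac12|\partial_yu(t,1)|\,\dint t\,\Delta_1(\dint y)
+\Delta_{t_1}(\dint t)\,\big(u(t_1-,y)-u(t_1+,y)\big)\dint y .
\]
\end{proposition}
\begin{proof}
Let $m(t)=e^{-\lambda t}\int_Ju(t,y)\Phi_\lambda(y)\dint y$. Green's identity reads
\[
y^{\delta-1}(\Phi_\lambda\mathcal Lv-v\mathcal L\Phi_\lambda)=\tfrac12\,\partial_y\big[y^{\delta-1}(\Phi_\lambda\partial_yv-v\Phi'_\lambda)\big].
\]
By (ii), only the endpoint $1$ contributes to its integral over $J$. Since $v\ge0$ vanishes there, the contribution is $-\frac12|\partial_yu(t,1)|$. Hence, for almost every $t$,
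\[
-m'(t)=e^{-\lambda t}\Big(\int_Jk\,\Phi_\lambda\,\dint y+\tfrac12|\partial_yu(t,1)|\Big).
\]
By (iii), $m(0+)=\Phi_\lambda(x)$ and $m(\infty)=0$. Integrating in $t$ and adding the jump at $t_1$ gives \eqref{eq:adm}.
\end{proof}

The second term of $Q_u$ will be called the \emph{flux}. It is what allows the walk to land on the level.

Suppose that $u=p\,g$, where either $p=p^\nu_t(x,y)$ with $\nu=\delta/2-1$, or $p=\tilde p_t(x,y)$ and we put $\nu=\mu$. Since $p$ solves the forward equation, \eqref{eq:p} and \eqref{eq:ptilde} give in both cases
\begin{equation}\label{eq:k}
k=p\,\Big[\tfrac12\partial_y^2g+\Big(\frac{2\nu+1}{2y}+b\Big)\partial_yg-\partial_tg\Big],
\qquad b=-\frac yt+\frac xtR_\nu\Big(\frac{xy}t\Big).
\end{equation}

\section{Algorithm for the exact simulation of the hitting time}

\textbf{Some notations.} The \emph{layer} is the set $\{y\in J:|y-1|\le\ell\}$. Its width $\ell$, and the move used outside it, are given by the following table.
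\begin{center}
\begin{tabular}{l|cccc}
case & (U), $\delta\ge2$ & (U), $0<\delta<2$ & (D), $\mu\ge1$ & (D), $0\le\mu<1$\\ \hline
$\ell$ & $1/(2\sqrt\delta)$ & $1/3$ & $7/\sqrt\mu$ & $23$\\
move & (U1) & (U2) & (D1) & (D2)
\end{tabular}
\end{center}

\noindent\rule{\textwidth}{0.4pt}\\
\textbf{Algorithm (EX):} simulation of $\tau_L$ under $\PP_x^\delta$.\\
\textbf{Reduction.} If $x=L$, return $0$. If $L=0<x$, draw $\tau_0$ as in Section 2. Otherwise replace $x$ by $x/L$. In the two situations of \eqref{eq:dual}, return $\infty$ with probability $1-x^{2-\delta}$, and otherwise replace $\delta$ by $4-\delta$.\\
\textbf{Initialization.} $M(0)=x$ and $\Theta_0=0$.\\
\textbf{Step $n\ge1$.} While $M(n-1)\ne1$, draw $(\theta_n,M(n))$ according to the move (H) from $M(n-1)$ if this point lies in the layer, and according to the move of the table otherwise. Set $\Theta_n=\Theta_{n-1}+\theta_n$.\\
\textbf{Outcome.} $L^2\Theta_N$, where $N=\inf\{n:M(n)=1\}$.\\
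\rule{\textwidth}{0.4pt}

\subsection*{Realization of the algorithm}

We define the five moves from a point $x\in J\setminus\{1\}$. Their generators are described in the proof below. The letters introduced for a move are local to that move.

\medskip\noindent\textbf{Move (H).} Let $a=|x-1|\le\ell$ and $\varsigma=\operatorname{sign}(x-1)$, and write $y=1+\varsigma\rho$ with $\rho\ge0$. Put
\[
\beta=\frac{\delta-1}2,\qquad V(y)=\frac{\beta(\beta-1)}{2y^2},\qquad
\Lambda=\max\{0,V(1),V(1+2\varsigma\ell)\}+\frac4{\ell^2}.
\]
Let $\chi(\rho)$ equal $1$ on $[0,\ell]$, $(1-(\rho/\ell-1)^2)^2$ on $[\ell,2\ell]$, and $0$ beyond. Let $\varphi_t$ be the centred Gaussian density of variance $t$. The move is $Q_u$ for
\[
u(t,y)=(y/x)^\beta e^{-\Lambda t}\chi(\rho)\,q_t(\rho),\qquad q_t(\rho)=\varphi_t(\rho-a)-\varphi_t(\rho+a).
\]

\medskip\noindent\textbf{Move (U1).} Take $B,Z$ as in Section 4 with $n=\delta-1$, and let $r>0$ solve $(x+r)^2+nr^2=1$. Put
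\[
\sigma_1=\inf\{s>0:B_s^2\ge\psi(s)\},\qquad\sigma_2=\inf\{s>0:Z_s^2\ge n\psi(s)\},\qquad\sigma=\sigma_1\wedge\sigma_2 .
\]
The move is the law of $\big(r^2\sigma,\ ((x+rB_\sigma)^2+r^2Z_\sigma^2)^{1/2}\big)$. This is the step of \cite{DH17} with their parameter $\gamma$ equal to $1$, and with $\delta$ split as $1+(\delta-1)$ rather than into its integer and fractional parts.

\medskip\noindent\textbf{Move (D1).} Take $B,Z$ as in Section 4 with $n=1+2\mu$, and let $\hat X=((x+B)^2+Z^2)^{1/2}$. Put
\[
\eta=\mu^{-1/2},\qquad w=\frac{x}{1+\eta}>1,\qquad t_*=\frac{x^2}{2\mu},\qquad q=\frac{1+\eta}{\sqrt{1-w^{-2}}},
\]
\begin{equation}\label{eq:theta}
\theta=\inf\{t>0:\ x+B_t\le w-xt/t_*\ \text{ or }\ Z_t\le qt/t_*\}.
\end{equation}
The move is the law of $(\theta,\hat X_\theta)$ under the measure $(x/\hat X_\theta)^{2\mu}\,\PP$.

\medskip\noindent\textbf{Move (U2).} Let $\nu=\delta/2-1$, $t_1=1/18$ and $h=1-y^2$. The move is $Q_u$ for
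\[
u(t,y)=\begin{cases}
p^\nu_t(x,y)\,(1-e^{-h/(9t)}),&t<t_1,\\
e^{-5}\,p^\nu_t(0,y)\,h^2e^{-2\delta t},&t>t_1.
\end{cases}
\]

\medskip\noindent\textbf{Move (D2).} Let $t_0=x^2/8$ and $r=r(t)=\sqrt{2\max(t,t_0)}$, so that $r\ge r_0:=x/2>12$. Put
\[
F(t,y)=\int_1^{y\wedge r}w^{-1-2\mu}\Big(2-\frac1w\Big)\Big(1-\frac{w^2}{r^2}\Big)\dint w,\qquad
\alpha(t)=\frac{40}{r^2\log r},\qquad A(t)=e^{-\int_0^t\alpha}.
\]
These functions have elementary closed forms. With $F_0=F(0,x)$, the move is $Q_u$ for
\[
u(t,y)=\tilde p_t(x,y)\,A(t)F(t,y)/F_0 .
\]

\begin{thm}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. For every $\delta\in\mathbb R$, $x\ge0$ and $L\ge0$, the outcome of Algorithm (EX) has exactly the law of $\tau_L$ under $\PP^\delta_x$, and the total number $\mathcal N$ of elementary operations satisfies
\[
\PP(\mathcal N>n)\le Ce^{-cn},\qquad n\ge0 .
\]
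In particular $\sup_{\delta,x,L}\EE[\mathcal N]<\infty$.
\end{thm}

\begin{proof}
\textbf{Step 1. Reduction to three properties.}
Sections 2 and 3 justify the reduction to cases (U) and (D) with $L=1$. In Steps 2--6 we prove that:
\begin{itemize}
\item each move is admissible;
\item each move has a fast generator;
\item each move \emph{succeeds} with probability at least $c$. For (H) this means that it ends at $1$, and for the other moves that it ends in the layer.
\end{itemize}
The third property shows that, from any point, the walk reaches $1$ within two steps with probability at least $c^2$. Hence $\PP(N>2n)\le(1-c^2)^n$. Together with the second property, this shows that the algorithm is fast. By the first property, $e^{-\lambda\Theta_{n\wedge N}}\Phi_\lambda(M(n\wedge N))$ is a bounded martingale. Since $M(N)=1$, we get $\EE[e^{-\lambda\Theta_N}]=\Phi_\lambda(x)$ for all $\lambda>0$. So $\Theta_N$ has the law of $\tau$.

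For the three moves of the form $Q_u$, conditions (i)--(iii) of Proposition \ref{prop:sub} can be read off the formulas, except for the sign of the jump in (U2) and the bound on the mass in (D2). We check these two points together with (iv).

\medskip\noindent\textbf{Step 2. The move (H).}

\emph{Admissibility.} From $\mathcal L(y^{-\beta}f)=y^{-\beta}(\frac12f''-Vf)$ we get
\begin{equation}\label{eq:kH}
k=(y/x)^\beta e^{-\Lambda t}\Big[\big((\Lambda-V)\chi+\tfrac12\chi''\big)q_t+\chi'\,\partial_\rho q_t\Big].
\end{equation}
As $V$ is monotone, $\Lambda-V\ge4/\ell^2$ for $\rho\le2\ell$. So $k\ge0$ for $\rho<\ell$. For $\ell<\rho<2\ell$ we have $\chi'\le0$, and $\coth s\le1+1/s$ gives
\[
\frac{\partial_\rho q_t}{q_t}=-\frac\rho t+\frac at\coth\frac{a\rho}t\le\frac{a-\rho}t+\frac1\rho\le\frac1\rho .
\]
With $w=\rho/\ell-1$, the bracket in \eqref{eq:kH} is therefore at least
\[
q_t\Big(\frac{4\chi}{\ell^2}+\frac{\chi''}2+\frac{\chi'}\rho\Big)=\frac{q_t}{\ell^2}\big(2(1-w)^2+4w^4\big)\ge0 .
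\]

\emph{Uniform bounds.} Let the extrema below run over $0\le\rho\le2\ell$, where $1/4\le y\le47$. They are attained at the endpoints. Put
\[
m=\sqrt{2\Lambda},\qquad\kappa=\Lambda-\min V+4/\ell^2,\qquad K=\exp\big(2\ell\max|m+\varsigma\beta/y|\big).
\]
The derivative of $\beta\log y+m\rho$ with respect to $\rho$ is $m+\varsigma\beta/y$. Hence
\begin{equation}\label{eq:K}
K^{-1}\le(y/x)^\beta e^{m(\rho-a)}\le K,\qquad0\le\rho\le2\ell .
\end{equation}
We claim that $K\le C$ and $\kappa\ell/m\le C$. If $|\beta|\le1$, this is clear because $\ell\asymp1$ and $m\asymp1$. If $|\beta|>1$, then $\varsigma\beta=-|\beta|$ in both cases (U) and (D), and $\ell\asymp|\beta|^{-1/2}$. Thus $1/y=1+O(|\beta|^{-1/2})$ and $2V(y)=\beta^2+O(|\beta|^{3/2})$. It follows that $\kappa=O(|\beta|^{3/2})$ and $m=|\beta|+O(|\beta|^{1/2})$. Moreover $m^2\ge\beta(\beta-1)+8/\ell^2\ge c\beta^2$. The claim follows.

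\emph{Success.} For $b>0$ let $f_b(t)=(b/t)\varphi_t(b)$. Then $h_b(t)=e^{mb-\Lambda t}f_b(t)$ is an inverse Gaussian density. The flux is $x^{-\beta}e^{-ma}h_a(t)\,\dint t$. By \eqref{eq:K} at $\rho=0$, its mass is at least $1/K$.

\emph{Generator.} We have $\chi''\le8/\ell^2$ and $|\chi'|\le2/\ell$. For $\rho>a$ we also have $-\partial_\rho q_t=f_{\rho-a}-f_{\rho+a}\le f_{\rho-a}$. So \eqref{eq:kH} and \eqref{eq:K} give, in the variables $(t,\rho)$,
\[
Q_u\le K\Big[h_a(t)\,\dint t\,\Delta_0(\dint\rho)+\kappa\,e^{-m(\rho-a)-\Lambda t}q_t(\rho)\,\dint t\,\dint\rho
+\frac2\ell\ind{\ell<\rho<2\ell}h_{\rho-a}(t)\,\dint t\,\dint\rho\Big].
\]
The first and third terms in the bracket have masses $1$ and $2$ and are drawn directly. For the second, $q_t(\rho)=\int_{|\rho-a|}^{\rho+a}f_b(t)\dint b$ gives
\[
e^{-m(\rho-a)-\Lambda t}q_t(\rho)=\int_{|\rho-a|}^{\rho+a}e^{-m(\rho-a+b)}h_b(t)\,\dint b .
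\]
Substitute $\rho=a+\xi-\zeta$ and $b=\xi+\zeta$. The domain becomes $\{\xi>0,\ 0<\zeta<a\}$ and the weight becomes $2e^{-2m\xi}\dint\xi\,\dint\zeta$. So the second term has mass $\kappa a/m$. It is drawn by taking $\xi$ exponential with rate $2m$, $\zeta$ uniform on $(0,a)$, and $t$ with density $h_{\xi+\zeta}$. The total weight is $K(3+\kappa a/m)\le C$, and the acceptance probability is elementary.

\medskip\noindent\textbf{Step 3. The move (U1).}

\emph{Admissibility.} By additivity and scaling, $X_{r^2s}=((x+rB_s)^2+r^2Z_s^2)^{1/2}$ defines a Bessel process of dimension $\delta$. Since $\psi\le1$, we have $X_{r^2s}^2<(x+r)^2+nr^2=1$ for $s<\sigma$. So $r^2\sigma\le\tau$.

\emph{Generator.} Apply Lemma \ref{lem:race} to $|B|$ and $Z$, and give $B_\sigma$ an independent uniform sign.

\emph{Success.} Write $\sigma_2=e^{1-g}$, where $g$ has the law of $2G_{n/2+1}/n$. The probability of the event $\{1\le g\le1+1/(2\sqrt\delta)\}$ is positive and continuous in $\delta\in[2,\infty)$. By the central limit theorem it has a positive limit at infinity. So it is at least $c$. On this event $e^{-1/2}\le\sigma_2\le1$ and
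\[
1-\psi(\sigma_2)=1-ge^{1-g}\le\frac{(g-1)^2}2\le\frac1{8\delta}\le\frac1{16}.
\]
Given such a value of $\sigma_2$, the event $\{\sigma_1>\sigma_2,\ 7/8\le B_{\sigma_2}\le15/16\}$ has probability at least $c$. This follows from Proposition \ref{prop:bdry}(a) in dimension $1$, because $\psi(\sigma_2)-(15/16)^2\ge15/256$. Let $Y$ be the endpoint of the move. On both events, using $x+r\le1$ and $\delta r^2\le1$, we get
\[
1-Y\le1-Y^2\le2r(1-B_{\sigma_2})+nr^2(1-\psi(\sigma_2))\le\frac1{4\sqrt\delta}+\frac1{8\delta}\le\ell .
\]

\medskip\noindent\textbf{Step 4. The move (D1).}

\emph{Admissibility.} The process $\hat X$ is a Bessel process of dimension $2+2\mu$, and $0<\theta<\infty$ by Proposition \ref{prop:bdry}. For $t<\theta$, the Cauchy--Schwarz inequality gives
\[
\hat X_t\ge\frac{x+B_t}w+\sqrt{1-w^{-2}}\,Z_t>1-(1+\eta)\frac t{t_*}+(1+\eta)\frac t{t_*}=1 .
\]
So $\hat X$ does not hit $1$ before $\theta$. By \eqref{eq:dual}, $y^{-2\mu}\Phi_\lambda(y)=\EE_y^{2+2\mu}[e^{-\lambda\tau}]$. Optional stopping therefore yields
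\[
\EE\big[e^{-\lambda\theta}\hat X_\theta^{-2\mu}\Phi_\lambda(\hat X_\theta)\big]=x^{-2\mu}\Phi_\lambda(x),
\]
which is \eqref{eq:adm}.

\emph{Generator.} Let $\vartheta_y$ be the density of $y^2/(2G_\mu)$, and let $T=x^2/(2G_\mu)$ be independent of $(B,Z)$. Given $T$, the process
\[
(1-t/T)\,(x+B_{t'},Z_{t'}),\qquad t'=\frac{tT}{T-t},\quad t<T,
\]
consists of a Brownian bridge from $x$ to $0$ and an independent Bessel bridge from $0$ to $0$. Stop it by the rule \eqref{eq:theta}. On $\{\theta<T\}$, its law up to $\theta$ has the following density with respect to the law of $(x+B,Z)$:
\[
\Big(\frac T{T-\theta}\Big)^{1+\mu}\exp\Big(\frac{x^2}{2T}-\frac{\hat X_\theta^2}{2(T-\theta)}\Big)
=\Big(\frac x{\hat X_\theta}\Big)^{2\mu}\frac{\vartheta_{\hat X_\theta}(T-\theta)}{\vartheta_x(T)} .
\]
The rule \eqref{eq:theta} does not involve $T$. Integrating against $\vartheta_x(T)\dint T$ thus leaves the weight $(x/\hat X_\theta)^{2\mu}$, so the stopped pair of bridges realizes the move.

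Now rescale $(B,Z)$ by setting $t'=t_*s$, and put $\kappa=t_*/T=G_\mu/\mu$. The two boundaries remain straight lines:
\[
\sigma_1=\inf\{s>0:\sqrt{t_*}B_s\le-\eta w-(1+\eta-\kappa)ws\},\qquad
\sigma_2=\inf\{s>0:\sqrt{t_*}Z_s\le qs\}.
\]
With $\sigma=\sigma_1\wedge\sigma_2$, the duration and the endpoint of the move are
\[
\frac{t_*\sigma}{1+\kappa\sigma}\qquad\text{and}\qquad
Y=\frac{\big((x+\sqrt{t_*}B_\sigma)^2+t_*Z_\sigma^2\big)^{1/2}}{1+\kappa\sigma}.
\]
We draw $\kappa$ and then apply Lemma \ref{lem:race}.

\emph{Success.} By Proposition \ref{prop:bdry}(b), $\sigma_2=x^2g/q^2=(w^2-1)g$, where $g$ has the law of $G_{\mu-1/2}/\mu$. The event
\[
\{(1+\eta)^{-1}\le\kappa\le1,\quad1\le g\le1+\eta\}
\]
has probability at least $c$ for all $\mu\ge1$, by continuity and the central limit theorem. Fix such values of $\kappa$ and $g$. Then
\[
\PP(\sigma_1<\infty)\le e^{-2\eta^2w^2/t_*}=e^{-4/(1+\eta)^2}\le e^{-1},\qquad\PP(B_{\sigma_2}^2>2\sigma_2)\le\tfrac12 .
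\]
So, with conditional probability at least $\frac12-e^{-1}$, we have $\sigma=\sigma_2$ and $\sqrt{t_*}|B_\sigma|\le x\eta\sqrt\sigma$. In that case $t_*Z_\sigma^2=q^2\sigma^2=x^2g\sigma$, and $2\sqrt\sigma\le1+\sigma$ gives
\[
(x+\sqrt{t_*}B_\sigma)^2+t_*Z_\sigma^2\le x^2\big[(1+\eta\sqrt\sigma)^2+(1+\eta)\sigma\big]\le x^2(1+\eta)^2(1+\sigma).
\]
Moreover $1+\kappa\sigma\ge(1+\sigma)/(1+\eta)$ and $1+\sigma\ge w^2$. Hence $Y\le(1+\eta)^3\le1+7\eta=1+\ell$.

\medskip\noindent\textbf{Step 5. The move (U2).}
Here $0<\delta<2$ and $x<2/3$. Write $z=xy/t$.

\emph{Admissibility.} For $t<t_1$, formula \eqref{eq:k} gives
\begin{equation}\label{eq:kU}
k=p^\nu_t(x,y)\,\frac{e^{-h/(9t)}}{9t^2}\Big[1+\frac79y^2-\delta t-2t\,zR_\nu(z)\Big].
\end{equation}
By Lemma \ref{lem:R}, the bracket is at least $1+\frac79y^2-2xy-6t\ge1-\frac97x^2-\frac13>0$.

The jump at $t_1$ is downward, because $p^\nu_{t_1}(x,y)\ge e^{-9x^2}p^\nu_{t_1}(0,y)\ge e^{-4}p^\nu_{t_1}(0,y)$ and $1-e^{-2h}\ge h^2/e$ on $[0,1]$. For $t>t_1$, formula \eqref{eq:k} with starting point $0$ gives
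\begin{equation}\label{eq:kU2}
k=e^{-5}p^\nu_t(0,y)\,e^{-2\delta t}\,y^2\,(4-2\delta h+4h/t)\ge0 .
\end{equation}

\emph{Success.} Formula \eqref{eq:p} can be written
\begin{equation}\label{eq:pU}
p_t^\nu(x,y)=\frac{\delta y^{\delta-1}}{(2t)^{\delta/2}\,\Gamma(1+\delta/2)}\,e^{-\frac{x^2+y^2}{2t}}S_\nu(z).
\end{equation}
Since $(2+2/\delta)^{\delta/2}\le C$, \eqref{eq:kU2} shows that $k\ge c\delta$ for $1\le t\le1+1/\delta$ and $2/3\le y\le1$. This rectangle therefore has mass at least $c$.

\emph{Generator.} Comparing series term by term gives $\delta S_\nu(z)\le\delta+z^2e^z/2$. So, for $t\le t_1$,
\[
p^\nu_t(x,y)\le Ct^{-3}e^{-(x-y)^2/(2t)}(\delta y^{\delta-1}+1).
\]
Treating $y\le5/6$ and $y\ge5/6$ separately, we find $(x-y)^2/2+h/9\ge1/72$. The bracket in \eqref{eq:kU} is at most $2$. The flux has density $p_t^\nu(x,1)/(9t)$ before $t_1$ and vanishes afterwards. For $t>t_1$, \eqref{eq:kU2} gives $k\le C\delta e^{-2\delta t}$. Altogether, with $\pi(\dint y)=(\delta y^{\delta-1}+1)\dint y$ on $[0,1]$,
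\begin{equation}\label{eq:envU}
Q_u\le C\Big[t^{-2}e^{-1/(100t)}\dint t\,(\pi+\Delta_1)(\dint y)+\Delta_{t_1}(\dint t)\,\pi(\dint y)+\ind{t>t_1}\delta e^{-2\delta t}\dint t\,\dint y\Big].
\end{equation}
Every term has bounded mass and is drawn by inversion.

The acceptance probability has the form of Lemma \ref{lem:series}, with $a=1+\delta/2$. Its positive terms are those we have just bounded, and its negative terms are smaller in total because $Q_u\ge0$. So the lemma applies. Under the proposal, $z\le1/t$ has an exponential tail, and the test is fast.

\medskip\noindent\textbf{Step 6. The move (D2).}
Here $0\le\mu<1$ and $x>24$.

\emph{Admissibility.} Let $\Sigma(y)=\int_1^yw^{-1-2\mu}\dint w$ and $\hat y=y\wedge r$. Apply Chebyshev's integral inequality, for the measure $\dint w/w$, to the increasing function $w^2$ and the nonincreasing function $w^{-2\mu}$. This gives
\[
\int_1^{\hat y}w^{1-2\mu}\dint w\le\Sigma(\hat y)\,\frac{\hat y^2-1}{2\log\hat y}\le\Sigma(\hat y)\,\frac{r^2}{2\log r}.
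\]
Since $|\partial_t(r^{-2})|\le2r^{-4}$ and $\log r>1$, we deduce
\begin{equation}\label{eq:F}
\tfrac12\Sigma(\hat y)\le F\le2\Sigma(\hat y),\qquad
0\le\partial_tF\le\frac{2\Sigma(\hat y)}{r^2\log r},\qquad
\alpha F-\partial_tF\ge\frac{18\,\Sigma(\hat y)}{r^2\log r}.
\end{equation}
Put $\omega=(2-1/y)(1-y^2/r^2)$, which lies in $[0,2]$ for $1\le y\le r$. Formula \eqref{eq:k} gives
\begin{equation}\label{eq:kD}
k=\frac{\tilde p_t(x,y)A}{F_0}\Big[\alpha F-\partial_tF+\ind{y<r}\,y^{-2\mu}\Big(\frac1{2y^3}-\frac{2-1/(2y)}{r^2}+\frac{b\,\omega}y\Big)\Big].
\end{equation}
If $t\le t_0$ and $y<r$, then $4t+xy\le x^2$, and Lemma \ref{lem:R} yields
\[
b\ge\frac yt\Big(\frac{x^2}{4t+xy}-1\Big)\ge0 .
\]
If $t>t_0$, then $b/y\ge-1/t=-2/r^2$. In both cases the inner parenthesis of \eqref{eq:kD} is at least $1/(2y^3)-6/r^2$. When this quantity is negative, we have $y^3>r^2/12>r$, and so $\Sigma(y)\ge y^{-2\mu}\log y\ge\frac13y^{-2\mu}\log r$. Then \eqref{eq:F} gives $\alpha F-\partial_tF\ge6y^{-2\mu}/r^2$. Hence $k\ge0$ everywhere.

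From now on let $s=t/t_0$ and $l=2\log r_0$. We have
\begin{equation}\label{eq:A}
A(t)=e^{-40/l}\Big(1+\frac{\log s}l\Big)^{-40}\quad\text{and}\quad\frac{\log r}{\log r_0}=1+\frac{\log s}l\qquad\text{for }s\ge1 .
\end{equation}
As $\Sigma(y)/\log y$ is nonincreasing, \eqref{eq:F} gives $F/F_0\le4\log r/\log r_0$. Thus $AF/F_0\le4$, and the mass of $u(t,\cdot)$ is bounded.

\emph{Success.} Let $m=\min(1/\mu,\log r_0)\ge1$. Then $F_0\asymp\Sigma(r_0)\asymp m$. The flux has density $\tilde p_t(x,1)A(t)(1-r^{-2})/(2F_0)$. For $1\le s\le e^m$ we have $s^{-\mu}\ge e^{-1}$, so $\tilde p_t(x,1)\ge c/t$ by \eqref{eq:ptilde}. On the same range $A\ge c$ by \eqref{eq:A}. The mass of the flux is therefore at least $c\,m^{-1}\int_1^{e^m}\dint s/s=c$.

\emph{Generator.} For $j>0$ consider the probability densities
\[
\varpi(s)=\tfrac12s^{-2}e^{-1/(2s)},\qquad\pi_j(s)=\frac{\ind{s>1}}{js\,(1+j^{-1}\log s)^2},
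\]
both of which are drawn by inversion. Split $b$ into its two terms as in \eqref{eq:k}, and use $R_\mu(z)\le z/2$. The positive terms in the bracket of \eqref{eq:kD} then add up to at most
\[
\alpha F+\ind{y<r}\big(y^{-3}+x^2/t^2\big).
\]
We bound the three contributions in the variables $(s,y)$, which brings in a factor $t_0$. For the first, \eqref{eq:A} and the bound on $F/F_0$ give
\[
t_0\,\alpha AF/F_0\le160\big(\ind{s<1}+\pi_l(s)\big).
\]
Next let $y<r$. Then $e^{-(x-y)^2/(2t)}\le e^{1-1/s}$, and $S_\mu(z)\le e^z$ gives
\begin{equation}\label{eq:pD}
t_0\,\tilde p_t(x,y)\le C\,y\,s^{-1-\mu}e^{-1/s}.
\end{equation}
For $s\ge1$ we have $s^{-\mu}A\le C(1+m^{-1}\log s)^{-2}$. This comes from the factor $s^{-\mu}$ if $m=1/\mu$, and from \eqref{eq:A} if $m=\log r_0$. Using also $F_0\ge cm\ge c$, $x^2=8t_0$ and $r^2=2t_0\max(1,s)$, we obtain
\[
\frac{t_0\tilde p_tA}{F_0}\le C\,y\,(\varpi+\pi_m)(s),\qquad
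\frac{t_0\tilde p_tA}{F_0}\,\frac{x^2}{t^2}\le C\,\frac y{r^2}\max(1,s)\,s^{-3-\mu}e^{-1/s}\le C\,\frac y{r^2}\,\varpi(s).
\]
The first of these bounds also controls the flux. Therefore
\begin{align}
Q_u\le C\Big[&\big(\ind{s<1}+\pi_l(s)\big)\,\tilde p_t(x,y)\,\dint s\,\dint y
+\varpi(s)\,\frac{2y}{r^2}\ind{y<r}\,\dint s\,\dint y\nonumber\\
&+(\varpi+\pi_m)(s)\,\dint s\,\big(y^{-2}\ind{1<y<r}\dint y+\Delta_1(\dint y)\big)\Big].\label{eq:envD}
\end{align}
The bracket is a sum of seven sub-probabilities with fast generators. For $\tilde p_t$ we use the generator of Section 3.

If the proposed point has $y\ge r$, the factor $\tilde p_t$ cancels and the acceptance probability is elementary. If $y<r$, Lemma \ref{lem:series} applies with $a=1+\mu$, for the same reason as in Step 5. In this region $z=xy/t\le4\max(1,1/s)$. By \eqref{eq:pD}, the proposal restricted to $\{s<1,\ y<r\}$ has an $s$-marginal bounded by $C\varpi$. So $z\ind{y<r}$ has an exponential tail, and the test is fast. This completes the proof.
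\end{proof}

\section{Comments on the cost}

\subsection*{Comparison with the walk on moving spheres}
The factor $|\log\varepsilon|$ in \cite{DH17} cannot be removed by a finer analysis of the same algorithm. For a fixed parameter $\gamma<1$, each of its steps multiplies $L^2-M^2(n)$ by at least $1-\gamma$. Started from $0$, it therefore always takes at least $\log(L^2/\varepsilon)/|\log(1-\gamma)|$ steps. In Algorithm (EX) the flux removes both this factor and the bias. The splitting $\delta=1+(\delta-1)$, together with a layer of width of order $\delta^{-1/2}$, removes the dependence on large dimensions. In particular, the exit time of Brownian motion from a ball of $\mathbb R^d$ can be drawn exactly, from any given distance to the centre, at a cost that does not depend on $d$.

\subsection*{Size of the constants}
The bound on the mean cost in Theorem \ref{thm:main} is optimal up to the value of the constant. We have chosen the parameters of the moves to keep the proof short, and the resulting constants are very large, especially in case (D). The moves (U2) and (D2) use the absolute constants of \eqref{eq:envU} and \eqref{eq:envD}; any numbers for which these inequalities hold give an exact algorithm. For $\delta\ge2$ and $x<L$, only (U1) and (H) are needed, and every quantity is given by a closed formula. We report no numerical experiments and make no claim about running times in floating-point arithmetic.

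\end{document}
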